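\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{defi}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\A{{\mathbf A}}\def\E{{\mathbf E}}\def\G{{\mathbf G}}\def\I{{\mathbf I}}
\def\J{{\mathbf J}}\def\K{{\mathbf K}}\def\Lb{{\mathbf L}}\def\Rb{{\mathbf R}}
\def\X{{\mathbf X}}\def\Phib{{\boldsymbol\Phi}}
\def\x{{\mathbf x}}\def\y{{\mathbf y}}\def\u{{\mathbf u}}\def\v{{\mathbf v}}
\def\w{{\mathbf w}}\def\e{{\mathbf e}}\def\f{{\mathbf f}}\def\h{{\mathbf h}}
\def\one{{\mathbf 1}}\def\xs{\x^\star}
\def\Qc{{\mathcal Q}}\def\Dc{{\mathcal D}}\def\Uc{{\mathcal U}}\def\Hc{{\mathcal H}}
\def\Rc{{\mathcal R}}\def\Bc{{\mathcal B}}\def\Zc{{\mathcal Z}}\def\Wc{{\mathcal W}}
\def\Sc{{\mathcal S}}\def\Pc{{\mathcal P}}\def\Cc{{\mathcal C}}
\def\R{\mathbb{R}}\def\F{\mathbb{F}}\def\eps{\varepsilon}
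\def\supp{\mathrm{supp}}\def\spa{\mathrm{span}}\def\poly{\mathrm{poly}}

\title{The Computational Threshold of Exact Sparse Recovery\\ under Mutual Coherence and Partial Support Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the coherence $\mu$ of a dictionary can be if a $k$-sparse representation is to be computed in polynomial time. The decoder may be given a support estimate containing $g$ good atoms and $b$ wrong atoms. Greedy algorithms and $\ell_p$-relaxation are known to succeed when $\mu<1/(2k-g+b-1)$, and this bound is sharp for them. We show that the threshold for arbitrary algorithms lies at $\mu=1/(2(k-g))$, whatever the number of wrong atoms, as long as $(k+b)\mu$ is bounded.

For every fixed $\eps>0$, all solutions can be listed in polynomial time when $2(k-g)\mu\leq1-\eps$. If $2(k-g)\mu$ is allowed to reach $1+\eps$, the problem requires time $n^{\Omega(\log n)}$ under the Exponential Time Hypothesis, where $n$ is the number of atoms. Under the randomized form of this hypothesis, this remains true when the solution is unique, binary and well conditioned. The lower bound is tight: time $n^{O(\log n)}$ suffices whenever $(k+b)\mu$ is bounded. In particular, without side information, no polynomial-time algorithm can improve the constant in the classical condition $\mu<1/(2k-1)$. As a by-product, we obtain polynomial-time recovery in any union of a fixed number of orthonormal bases, up to any fixed fraction of the $\ell_0$ uniqueness bound.
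\end{abstract}

\section{Introduction}

Given a dictionary $\A\in\R^{m\times n}$ with normalized columns, called atoms, and a signal $\y\in\R^m$, the sparse representation problem reads
\begin{align}
\tag{$P_0$}\label{eq:P0}
\min_\x\|\x\|_0\quad\mbox{subject to }\A\x=\y.
\end{align}
This problem is NP-hard \cite{Natarajan}. It is nevertheless solved by tractable procedures, such as Basis Pursuit, Orthogonal Matching Pursuit (OMP) and Orthogonal Least Squares (OLS), when the atoms are weakly correlated. The best-known guarantee involves the coherence $\mu$, that is, the largest absolute inner product between two distinct atoms. These procedures recover every $k$-sparse vector as soon as
\begin{align}\label{eq:classical}
\mu<\frac1{2k-1},
\end{align}
see \cite{DonohoElad,GN,Fuchs,Tropp,Soussen}.

In many applications, an estimate $\Qc$ of the support is available \cite{Vaswani,WangYin,Friedlander}. One then considers
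\begin{align}
\tag{$P_{0,\Qc}$}\label{eq:P0Q}
\min_\x\|\x_{\bar\Qc}\|_0\quad\mbox{subject to }\A\x=\y,
\end{align}
where only the entries outside $\Qc$ are counted. Suppose that $\Qc$ contains $g$ atoms of the true support and $b$ other atoms. Herzet, Soussen, Idier and Gribonval \cite{HSIG} proved that the informed versions of OMP, OLS and $\ell_p$-relaxation succeed when
\begin{align}\label{eq:HSIG}
\mu<\frac1{2k-g+b-1}.
\end{align}
This improves on \eqref{eq:classical} only if more than half of $\Qc$ is correct.

Both conditions are worst-case necessary, in the sense that at equality some signal has two sparsest representations \cite{CaiWangXu,HSIG}. This type of necessity says nothing about the difficulty of \eqref{eq:P0} and \eqref{eq:P0Q}. An algorithm could return both representations, and many dictionaries violating \eqref{eq:classical} or \eqref{eq:HSIG} have no such ambiguity. It therefore leaves open whether these conditions mark the limit of efficient computation, or only the limit of a few particular procedures.

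In this paper, we answer this question. The relevant parameter is the number $\kappa=k-g$ of \emph{missing} atoms. Assuming that $(k+b)\mu$ is bounded and that $\eps>0$ is fixed, we obtain the following picture.
\begin{itemize}
\item If $2\kappa\mu\leq1-\eps$, then \eqref{eq:P0Q} can be solved in polynomial time. Wrong atoms do not move the threshold, and each good atom counts twice as much as in \eqref{eq:HSIG}.
\item If $2\kappa\mu$ may be as large as $1+\eps$, then \eqref{eq:P0Q} requires time $n^{\Omega(\log n)}$ under the Exponential Time Hypothesis (ETH).
\item Whatever the value of $2\kappa\mu$, time $n^{O(\log n)}$ is sufficient.
\end{itemize}
Hence, the constant in \eqref{eq:classical} is optimal among all polynomial-time algorithms, whereas \eqref{eq:HSIG} can be improved. Our algorithms need no assumption on the dynamic range of the coefficients or on the conditioning of the support. They are meant to locate the threshold: their exponents are large, and we make no claim of practical efficiency.

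The paper is organized as follows. Section \ref{sec:notations} gathers the notations and section \ref{sec:algo} defines the algorithms. The main results are stated and compared with earlier work in section \ref{sec:main}. Sections \ref{sec:suff} and \ref{sec:nec} contain the proofs of the upper and lower bounds, and the technical lemmas are proved in the appendices.

\section{Notations}\label{sec:notations}

The Euclidean norm and the spectral norm are both written $\|\cdot\|$, and $\|\cdot\|_F$ is the Frobenius norm. The all-one vector and matrix are $\one$ and $\J$. For $\Sc\subset\{1,\ldots,n\}$, we denote by $\bar\Sc$ its complement and by $\one_\Sc$ its indicator vector. The subvector of $\x$ indexed by $\Sc$ is $\x_\Sc$, whereas $\x|_\Sc\in\R^n$ coincides with $\x$ on $\Sc$ and vanishes elsewhere. We set
\[
\E\triangleq\A^T\A-\I .
\]
This matrix has a zero diagonal, and its entries are bounded by $\mu$ in absolute value. Its $j$th column is $\E_j$, the columns indexed by $\Sc$ form $\E_\Sc$, and $\E_{\Sc\Sc}$ is the corresponding principal submatrix.

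All inputs are rational, $n\geq2$, and the columns of $\A$ have unit norm. In the upper bounds, $\mu$ may be any positive rational bound on the coherence. The bit length of the input is $\Lambda$, and running times count bit operations. Throughout the paper, $\eps\in(0,1)$ is rational and $c\geq1$ is an integer such that
\begin{align}\label{eq:c}
(|\Qc|+\kappa)\,\mu\leq c .
\end{align}
When $\kappa=k-g$, the left-hand side equals $(k+b)\mu$.

\section{The support-extension algorithms}\label{sec:algo}

Our algorithms explore a tree of support estimates. At each node, they try all the values of a short piece of advice. One of these values adds a block of correct atoms, and no wrong atom, to the current estimate. We use the parameters
\begin{align}\label{eq:param}
d\triangleq66c^2,\qquad\omega\triangleq\frac{\eps^2}{72^2\,c\,d},\qquad t\triangleq\Bigl\lfloor\frac\omega\mu\Bigr\rfloor,
\end{align}
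and rational weights $p_1,\ldots,p_n\in[1,3]$. Except in Corollary \ref{cor:bases}, all the weights are equal to one.

We need two tools, whose proofs are given in Appendix \ref{app:algo}. The first one is the barycentric spanner of \cite{AK}.

\begin{lemma}\label{lem:spanner}
Let $\Wc$ be a subspace of $\R^n$ of dimension at most $d$ and let $\Sc\subset\{1,\ldots,n\}$. There exists $\Zc\subset\Sc$ with $|\Zc|\leq d$ such that, for each $i\in\Sc$, some coefficients $\alpha_j\in[-1,1]$ satisfy
\begin{align}\label{eq:spanner}
w_i=\sum_{j\in\Zc}\alpha_jw_j\qquad\forall\,\w\in\Wc .
\end{align}
Such a set, called a \emph{spanner} of $\Sc$ for $\Wc$, can be computed from rational generators of $\Wc$ in $n^{O(d)}$ polynomial-time operations.
\end{lemma}

The second tool expresses that the Gram matrix of $O(1/\mu)$ atoms is well conditioned, up to a perturbation of bounded rank.

\begin{lemma}\label{lem:lowrank}
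If $|\Uc|\mu\leq2c$, one can compute in polynomial time a rational matrix $\Lb_\Uc$ of rank at most $64c^2$ such that $\|\E_{\Uc\Uc}-\Lb_\Uc\|\leq1/2$.
\end{lemma}

For such a set $\Uc$ and for $\h\in\R^n$, we define
\begin{align}
\Phib_\Uc&\triangleq\E_\Uc\,(\I+\E_{\Uc\Uc}-\Lb_\Uc)^{-1},\qquad T_\Uc(\v)\triangleq\v-\Phib_\Uc\v_\Uc,\\
\Wc(\Uc,\h)&\triangleq\spa\{T_\Uc(\A^T\y),\,T_\Uc(\h)\}+\mathrm{range}(\Phib_\Uc\Lb_\Uc).\label{eq:W}
\end{align}
The dimension of $\Wc(\Uc,\h)$ is at most $2+64c^2\leq d$. We will see that, for suitable $\Uc$ and $\h$, this subspace contains an entrywise approximation of the unknown vector outside the current estimate.

\begin{defi}[Extension step]\label{def:step}
The input is a set $\Dc\supset\Qc$ with $|\Dc\backslash\Qc|\leq\kappa$. The advice consists of a vector $\h$, called the probe, a set $\Zc$ of at most $d$ indices, and numbers $\hat w_j\in[-2,2]$, $j\in\Zc$, which are integer multiples of $\eps/(8d)$.
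\begin{enumerate}
\item Start from $\Uc=\Dc$ and repeat $t$ times: add to $\Uc$ a spanner of $\bar\Uc$ for $\Wc(\Uc,\h)$.
\item Let $\Wc=\Wc(\Uc,\h)$ for the final set $\Uc$. Reject an index $i\notin\Dc$ if there exist $\alpha_j\in[-1,1]$, $j\in\Zc$, satisfying \eqref{eq:spanner} and
$|\sum_{j\in\Zc}\alpha_j\hat w_j|\leq p_i/2$.
\item Output the union $\Dc'$ of $\Dc$ and of the indices which have not been rejected.
\end{enumerate}
\end{defi}

All the sets $\Uc$ met in step 1 satisfy
\begin{align}\label{eq:sizeU}
|\Uc\backslash\Dc|\leq td,\qquad|\Uc|\mu\leq c+\omega d\leq2c,
\end{align}
so that \eqref{eq:W} is well defined. The loop can be stopped as soon as $\Uc$ no longer changes, hence after at most $n$ rounds. The test in step 2 is a linear program. Note that $\Uc$ is only an auxiliary set and may contain wrong atoms.

We consider two families of probes. A \emph{global} probe is a signed sum $\pm\E_{j_1}\pm\cdots\pm\E_{j_\ell}$, repetitions being allowed, with $\ell=\lceil18\cdot96^2c^4\ln(4n)\rceil$. A \emph{local} probe is the restriction $(\pm\E_{j_1}\pm\cdots\pm\E_{j_\ell})|_\Dc$ of such a sum, with $\ell=\lceil144^2c^4/\eps^2\rceil$. The zero vector belongs to both families.

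The \emph{local search} starts from $\Dc=\Qc$. It applies the extension step recursively up to depth $\lceil\kappa/t\rceil$, with all the values of the advice involving local probes. It discards the sets such that $|\Dc\backslash\Qc|>\kappa$ and returns the list of all the other sets encountered. The \emph{global search} does the same with global probes, unit weights and $\eps=1/2$. If $t=0$, both algorithms simply list all the sets $\Dc\supset\Qc$ with $|\Dc\backslash\Qc|\leq\kappa$.

\section{Context and Main Results}\label{sec:main}

We state our upper bounds in a form which covers non-unique and noisy representations.

\begin{defi}[Capture]\label{def:capture}
Let $\x\in\R^n$ and $\zeta\triangleq\|\A^T(\y-\A\x)\|_\infty$. A list of sets \emph{captures} $\x$ if it contains a set $\Dc$ such that
\[
\Qc\cup\{i:|x_i|>240\,c\,\zeta/\eps\}\ \subset\ \Dc\ \subset\ \Qc\cup\supp(\x).
\]
\end{defi}

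If $\A\x=\y$, this means that $\Qc\cup\supp(\x)$ is in the list. Suppose that a list captures every $\x$ with $\|\x_{\bar\Qc}\|_0\leq\kappa$, and that the optimal value of \eqref{eq:P0Q} is at most $\kappa$. Then \eqref{eq:P0Q} is solved by selecting a smallest set $\Dc$ of the list such that $\y\in\spa(\A_\Dc)$. In particular, any $\xs$ which is the unique minimizer of \eqref{eq:P0Q} is exactly recovered.

\subsection{Results and state-of-the-art conditions for polynomial-time recovery}

For arbitrary dictionaries and coefficients, \eqref{eq:HSIG} is, to our knowledge, the best polynomial-time guarantee expressed in terms of $\mu,k,g,b$. It can be written $(2\kappa+|\Qc|-1)\mu<1$. Our first result removes $|\Qc|$ from the threshold.

\begin{theorem}[Polynomial time below the threshold]\label{th:poly}
Assume that \eqref{eq:c} holds and that
\begin{align}\label{eq:main}
2\kappa\mu\leq1-\eps .
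\end{align}
Then the local search returns $n^{O(c^8/\eps^4)}$ sets, in time $n^{O(c^8/\eps^4)}\poly(\Lambda)$, and captures every $\x$ such that $\|\x_{\bar\Qc}\|_0\leq\kappa$.
\end{theorem}

The proof is given in section \ref{sec:suff}. For instance, if $g=b=k/2$, then \eqref{eq:HSIG} brings no improvement over \eqref{eq:classical}, whereas \eqref{eq:main} tolerates a coherence almost twice as large. The same tolerance holds with $g=k/2$ and $b=100k$. There is no conflict with the necessity result of \cite{HSIG}: when several sparsest solutions exist, the supports of all of them are listed.

The method also applies to a gap which has been known for a long time. In a union of $L\geq2$ orthonormal bases, a $k$-sparse representation is the unique solution of \eqref{eq:P0} if
\begin{align}\label{eq:GN}
k<\Bigl(\frac12+\frac1{2(L-1)}\Bigr)\frac1\mu,
\end{align}
whereas the corresponding guarantee for Basis Pursuit has the constant $\sqrt2-1$ in place of the first term $1/2$ \cite{EladBruckstein,GN}. For $L=2$, the two bounds are $1/\mu$ and about $0.914/\mu$, and the latter cannot be improved for Basis Pursuit \cite{FeuerNemirovski}. Dragotti and Lu \cite{DragottiLu} closed this gap with a Prony-type algorithm for the Fourier and canonical bases, and for related structured pairs. We close it, up to $\eps$, for arbitrary bases.

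\begin{corollary}[Unions of bases]\label{cor:bases}
Let $\A$ be a union of $L\geq2$ orthonormal bases, and assume that $k$ is at most $1-\eps$ times the right-hand side of \eqref{eq:GN}. Then every $k$-sparse vector $\xs$ can be recovered from $\y=\A\xs$ in time $n^{O(L+\eps^{-4})}\poly(\Lambda)$.
\end{corollary}

\subsection{Results and state-of-the-art lower bounds}

The reduction in \cite{Natarajan} involves highly correlated atoms. \c{C}ivril \cite{Civril} proved inapproximability results under restrictions on the coherence, and suggested that $\mu=O(1/k)$ is the limit for efficient algorithms. Other hardness results are expressed in terms of restricted condition numbers, see \cite{LMW} and the references therein. We are not aware of any lower bound applying when $k\mu$ is bounded. The next result shows that in this regime the problem is, in fact, not far from being tractable.

\begin{theorem}[Quasi-polynomial time]\label{th:quasi}
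Assume only that \eqref{eq:c} holds. Then the global search returns $n^{O(c^8\log n)}$ sets, in time $n^{O(c^8\log n)}\poly(\Lambda)$, and captures every $\x$ such that $\|\x_{\bar\Qc}\|_0\leq\kappa$, with $\eps=1/2$ in Definition \ref{def:capture}.
\end{theorem}

Consequently, \eqref{eq:P0} is not NP-hard on instances where $k\mu$ is polylogarithmic in $n$, unless all of NP can be solved in quasi-polynomial time. A lower bound must therefore rely on a finer hypothesis.

We use ETH in the following form, obtained from the sparsification lemma \cite{IPZ}: there exists $\delta>0$ such that no algorithm decides the satisfiability of 3-CNF formulas with $\nu$ clauses in time $O(2^{\delta\nu})$. Randomized ETH is the same statement for bounded-error randomized algorithms. By the isolation lemma of \cite{CIKP}, randomized ETH implies the same conclusion, for some $\delta>0$, on formulas having at most one satisfying assignment. Sparsification preserves this promise, since each formula it produces implies the original one.

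\begin{theorem}[Worst-case necessity for all algorithms]\label{th:hard}
Fix $\eps\in(0,1)$ and consider the instances such that $\Qc=\emptyset$ and $2\kappa\mu\leq1+\eps$. There exists $\gamma>0$ for which the following statements hold.
\begin{enumerate}
\item[(i)] For infinitely many $n$, some instance has at least $n^{\gamma\log n}$ sparsest representations. They are $\kappa$-sparse and their supports are distinct.
\item[(ii)] Under ETH, no algorithm decides in time $O(\Lambda^{\gamma\log\Lambda})$ whether $\y$ has a $\kappa$-sparse representation.
\item[(iii)] Under randomized ETH, no randomized algorithm recovers $\xs$ from $\y=\A\xs$ in time $O(\Lambda^{\gamma\log\Lambda})$. This holds even if $\xs$ is promised to be the only $\kappa$-sparse representation of $\y$, to have entries in $\{0,1\}$, and to be supported on atoms whose Gram matrix has all its eigenvalues in $[(1-\eps)/2,2]$.
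\end{enumerate}
The same statements hold for \eqref{eq:P0Q} with any prescribed numbers $g$ and $b$ of good and wrong atoms which are polynomially bounded in $\kappa$.
\end{theorem}

The proof is given in section \ref{sec:nec}. The hard instances satisfy $\Lambda=\poly(n)$, so Theorem \ref{th:quasi} shows that (i)--(iii) are optimal up to the value of $\gamma$. Statement (i) is unconditional. Together with Theorems \ref{th:poly} and \ref{th:quasi}, it shows that the largest possible number of supports jumps from polynomial to $n^{\Theta(\log n)}$ at $2\kappa\mu=1$. The study of such list sizes was initiated in \cite{AGNR}.

\subsection{Relationships with earlier techniques}

The probes rely on Maurey's empirical method \cite{Pisier}. Enumerating its outcomes is a known source of quasi-polynomial algorithms \cite{LMM,Barman}. Feeding detected atoms back as side information is the principle of iterative support detection \cite{WangYin}. Kelner \emph{et al.} \cite{KKMR} exploit a small number of outlying eigenvalues of the full covariance matrix in sparse regression; here, only the submatrices of size $O(1/\mu)$ have this property.

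Our hard dictionaries come from the symplectic strongly regular graphs and their maximal cliques, which are classical objects \cite{BVM}. Lagrangian subspaces have been used to describe the regular simplices of some equiangular tight frames \cite{BodmannKing}. The grouping of variables and clauses in Lemma \ref{lem:sat} follows an idea from \cite{Cygan}.

\section{Sufficiency of \eqref{eq:main} and of quasi-polynomial time}\label{sec:suff}

In this section, we prove Theorems \ref{th:poly} and \ref{th:quasi} and Corollary \ref{cor:bases}. We fix a vector $\x$ with $\|\x_{\bar\Qc}\|_0\leq\kappa$, define $\zeta$ as in Definition \ref{def:capture}, and assume until further notice that $t\geq1$. The atoms to be found are those of
\[
\Bc\triangleq\{i\notin\Qc:|x_i|>80\,c\,\zeta\,p_i/\eps\}.
\]
Consider a node $\Dc$ such that $\Qc\subset\Dc\subset\Qc\cup\supp(\x)$ and $\Bc\not\subset\Dc$. Let the \emph{head} $\Hc$ consist of $\min(t,|\Bc\backslash\Dc|)$ indices of $\Bc\backslash\Dc$ with the largest ratios $|x_i|/p_i$. Let $\tau$ be the smallest of these ratios, and let $\Rc\triangleq\supp(\x)\backslash(\Dc\cup\Hc)$ be the \emph{tail}. By construction,
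\begin{align}\label{eq:tau}
\tau>80c\zeta/\eps,\qquad|x_i|\geq p_i\tau\quad(i\in\Hc),\qquad|x_i|\leq p_i\tau\leq3\tau\quad(i\in\Rc).
\end{align}
The head is small but may have any dynamic range. The tail may be large but has bounded entries, and the role of the probe is to cancel its contribution to the correlations.

\begin{defi}\label{def:adm}
A probe $\h$ is \emph{admissible} if, for some $\sigma\in\R$, the vector $\f\triangleq\E\,\x|_\Rc-\sigma\h$ satisfies
\begin{align}\label{eq:adm}
\|\f_\Dc\|\leq\frac{\eps\tau}{48\sqrt{c\mu}}\qquad\mbox{and}\qquad|f_i|\leq\frac{1-\eps}2\,p_i\tau\quad\forall\,i\notin\Dc .
\end{align}
\end{defi}

Only a Euclidean bound is required on $\Dc$. This is why a number of samples independent of $n$ is enough below the threshold.

\begin{lemma}\label{lem:probe}
If
\begin{align}\label{eq:weighted}
\sum_{j\in\supp(\x)\backslash\Qc}|E_{ij}|\,p_j\leq\frac{1-\eps}2\,p_i\qquad\forall\,i\notin\Qc,
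\end{align}
then some local probe is admissible. If $\eps=1/2$, then some global probe is admissible, without any further assumption.
\end{lemma}

The next lemma shows that $\Wc(\Uc,\h)$ contains an approximation of $\x$. The error depends neither on the magnitude of $\x_\Uc$ nor on the conditioning of $\A_\Uc$.

\begin{lemma}\label{lem:approx}
Let $\h$ be admissible, let $\Uc\supset\Dc$ satisfy \eqref{eq:sizeU}, and set $M(\Uc)\triangleq\max_{i\in\Hc\backslash\Uc}|x_i|$, with $M(\Uc)=0$ if $\Hc\subset\Uc$. Then there exists $\w\in\Wc(\Uc,\h)$ such that
\begin{align}\label{eq:approx}
|w_i-x_i|\leq\Bigl(\frac{p_i}2-\frac{3\eps}{10}\Bigr)\tau+\frac{\eps M(\Uc)}{1000\,d}\qquad\forall\,i\notin\Dc .
\end{align}
\end{lemma}

Both lemmas are proved in Appendix \ref{app:suff}. They lead to the correctness of the extension step.

\begin{proposition}\label{prop:step}
If $\h$ is admissible, then for some choice of $\Zc$ and $(\hat w_j)$, the output of the extension step satisfies
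\[
\Dc\cup\Hc\subset\Dc'\subset\Qc\cup\supp(\x).
\]
\end{proposition}

\begin{IEEEproof}
We first show that the set $\Uc$ obtained at the end of step 1 satisfies
\begin{align}\label{eq:Msmall}
M(\Uc)\leq12d\tau .
\end{align}
Consider a round which starts with $M\triangleq M(\Uc)>12d\tau$, and let $\w$ be given by Lemma \ref{lem:approx}. For all $i\notin\Uc$, we have
\[
|w_i-x_i|\leq\frac{3\tau}2+\frac M{1000d}\leq\frac M{4d}.
\]
Suppose that the spanner added during this round does not meet $\Hc$. By \eqref{eq:tau}, each of its elements $j$ satisfies $|x_j|\leq3\tau\leq M/(4d)$, hence $|w_j|\leq M/(2d)$. By \eqref{eq:spanner}, $|w_i|\leq M/2$ for all $i\notin\Uc$. This is impossible, because the index of $\Hc\backslash\Uc$ at which $|x_i|=M$ satisfies $|w_i|\geq M-M/(4d)>M/2$. Thus, such a round adds a new element of $\Hc$ to $\Uc$.

The quantity $M(\Uc)$ does not increase along the loop. If \eqref{eq:Msmall} failed at the end, each of the $t$ rounds would have added a new element of $\Hc$. Since $|\Hc|\leq t$, we would have $M(\Uc)=0$, a contradiction. This proves \eqref{eq:Msmall}.

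We now apply Lemma \ref{lem:approx} to the final set $\Uc$. By \eqref{eq:Msmall}, the right-hand side of \eqref{eq:approx} is at most $(p_i/2-\eps/4)\tau$. Let $\Sc$ be the complement of $\Qc\cup\supp(\x)$. We obtain
\begin{align}\label{eq:gap}
\frac{|w_i|}\tau\leq\frac{p_i}2-\frac\eps4\quad(i\in\Sc),\qquad\qquad\frac{|w_i|}\tau\geq\frac{p_i}2+\frac\eps4\quad(i\in\Hc).
\end{align}
Choose for $\Zc$ a spanner of $\Sc$ for $\Wc(\Uc,\h)$. Since $|w_j|/\tau\leq3/2$ on $\Zc$, we can choose $\hat w_j$ within $\eps/(8d)$ of $w_j/\tau$. Whenever coefficients $\alpha_j\in[-1,1]$ satisfy \eqref{eq:spanner} for an index $i$, we then have
\begin{align}\label{eq:estimate}
\Bigl|\sum_{j\in\Zc}\alpha_j\hat w_j-\frac{w_i}\tau\Bigr|\leq\frac\eps8 .
\end{align}
For $i\in\Sc$, such coefficients exist, and \eqref{eq:gap}--\eqref{eq:estimate} show that $i$ is rejected. For $i\in\Hc$, any such coefficients yield $|\sum_j\alpha_j\hat w_j|>p_i/2$, so that $i$ is not rejected.
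\end{IEEEproof}

\medskip
\begin{IEEEproof}\emph{(Theorems \ref{th:poly} and \ref{th:quasi})}
If $t=0$, then $\kappa\leq c/\mu<c/\omega=O(c^4/\eps^2)$, and the exhaustive list has the required properties. Assume now that $t\geq1$.

With unit weights, \eqref{eq:main} implies \eqref{eq:weighted}. In both theorems, Lemma \ref{lem:probe} thus provides an admissible probe at each node $\Dc$ such that $\Qc\subset\Dc\subset\Qc\cup\supp(\x)$ and $\Bc\not\subset\Dc$. By Proposition \ref{prop:step}, this node has a child which is still included in $\Qc\cup\supp(\x)$ and which contains $\min(t,|\Bc\backslash\Dc|)$ new elements of $\Bc$. Such a child is never discarded. After at most $\lceil\kappa/t\rceil$ steps, we reach a node containing $\Bc$. Since $p_i\leq3$, the list captures $\x$.

It remains to bound the size of the tree. We have $t\geq\omega/(2\mu)$, so its depth is at most $2c/\omega+1=O(c^4/\eps^2)$. The number of values of the advice is at most
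\[
\bigl((2n)^\ell+1\bigr)\,(n+1)^d\,(32d/\eps+1)^d .
\]
This is $n^{O(c^4/\eps^2)}$ for local probes and $n^{O(c^4\log n)}$ for global probes. Each extension step takes time $n^{O(d)}\poly(\Lambda)$. Indeed, every subspace \eqref{eq:W} is computed directly from the input, so that bit lengths do not accumulate. The announced bounds follow.
\end{IEEEproof}

\medskip
The above proof uses \eqref{eq:main} only through \eqref{eq:weighted}. Hence, for any weights in $[1,3]$, the local search captures every $\x$ which satisfies $\|\x_{\bar\Qc}\|_0\leq\kappa$ and \eqref{eq:weighted}.

\medskip
\begin{IEEEproof}\emph{(Corollary \ref{cor:bases})}
Set $\theta\triangleq(1-\eps)/2$. The hypothesis reads $k\mu(1-1/L)\leq\theta$. Hence $k\mu\leq2\theta<1$, and we can take $\Qc=\emptyset$, $\kappa=k$ and $c=1$. Let $k_u$ be the number of atoms of $\supp(\xs)$ in the $u$th basis, and let $a_u\triangleq k_u\mu$. We give the atoms of this basis the weight $p^{(u)}\triangleq3\theta/(\theta+a_u)$, which lies in $[1,3]$. By concavity and monotonicity of $a\mapsto a/(\theta+a)$,
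\[
\sum_{v=1}^L\frac{a_v}{\theta+a_v}\leq\frac{k\mu}{\theta+k\mu/L}\leq1 .
\]
Atoms from the same basis are orthogonal. For an atom of the $u$th basis, the left-hand side of \eqref{eq:weighted} is therefore at most
\[
\sum_{v\neq u}a_vp^{(v)}\leq3\theta\Bigl(1-\frac{a_u}{\theta+a_u}\Bigr)=\theta\,p^{(u)} .
\]
So the local search with these weights lists $\supp(\xs)$. We run it for each of the at most $(k+1)^L$ possible values of $(k_1,\ldots,k_L)$. Since $\xs$ is the unique solution of \eqref{eq:P0} under \eqref{eq:GN} \cite{GN}, it is recovered.
\end{IEEEproof}

\section{Worst-case necessity for all algorithms}\label{sec:nec}

In this section, we prove Theorem \ref{th:hard}. We first construct a signal whose sparsest representations are indexed by the Lagrangian subspaces of a symplectic space. We then remove some atoms, in such a way that the remaining representations correspond to the satisfying assignments of a formula.

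\subsection{An equiangular dictionary with many sparsest representations}

Let $q$ be a prime and $r\geq2$. We equip $\F_q^r\times\F_q^r$ with the symplectic form $\bigl((\u,\v),(\u',\v')\bigr)\mapsto\u^T\v'-\v^T\u'$. A \emph{point} is a one-dimensional subspace. There are $N\triangleq(q^{2r}-1)/(q-1)$ points, which will index the atoms. A \emph{Lagrangian} is an $r$-dimensional subspace on which the form vanishes. It is equal to its own orthogonal, and we identify it with its set of points. We set
\[
s\triangleq q^{r-1},\qquad\kappa\triangleq\frac{q^r-1}{q-1},\qquad\mu\triangleq\frac1{2s-1}.
\]
A Lagrangian has $\kappa$ points. We have $\kappa<s+2s/q\leq2s$ and $2s\mu=1+\mu\leq1+1/q$, whence
\begin{align}\label{eq:close}
2\kappa\mu\leq(1+2/q)(1+1/q)\leq1+5/q .
\end{align}
Let $\K$ be the $N\times N$ matrix with $K_{ij}=0$ if the points $i$ and $j$ are orthogonal, which includes the case $i=j$, and $K_{ij}=1$ otherwise. Define
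\begin{align}\label{eq:G}
\G\triangleq\mu\,(2s\,\I+2\K-\J).
\end{align}
The diagonal entries of $\G$ are equal to one. Its other entries are $-\mu$ for orthogonal points and $+\mu$ for non-orthogonal points.

\begin{proposition}\label{prop:dico}
The matrix $\G$ is positive semidefinite. Let $\A$ be any matrix such that $\A^T\A=\G$. Then $\y\triangleq\A\one_W$ does not depend on the Lagrangian $W$, and the solutions of $\A\x=\y$ with $\|\x\|_0\leq\kappa$ are exactly the indicator vectors of the Lagrangians.
\end{proposition}

\begin{IEEEproof}
The orthogonal of a point is a hyperplane, and distinct points give distinct hyperplanes. There are $q^{2r-1}$ points outside one hyperplane, and $q^{2r-1}-q^{2r-2}$ points outside two distinct hyperplanes. Therefore
\[
\K\one=q^{2r-1}\one,\qquad\K^2=s^2\I+(q^{2r-1}-q^{2r-2})\J .
\]
The eigenvalues of $\K$ on $\one^\perp$ thus belong to $\{-s,s\}$, and those of $\G$ on $\one^\perp$ belong to $\{0,4s\mu\}$. Moreover, $\one$ is an eigenvector of $\G$ with eigenvalue $\mu(2s+2q^{2r-1}-N)>0$. Hence $\G$ is positive semidefinite.

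Let $W$ be a Lagrangian. A point of $W$ is orthogonal to all of $W$. A point outside $W$ is orthogonal to a hyperplane of $W$, and thus to all but $s$ points of $W$. This means that $\K\one_W=s(\one-\one_W)$, so that
\begin{align}\label{eq:GW}
\G\one_W=\mu(2s-\kappa)\one .
\end{align}
The right-hand side does not depend on $W$. Since $\ker(\A)=\ker(\G)$, neither does $\A\one_W$.

Conversely, let $\A\x=\y$ with $\|\x\|_0\leq\kappa$. Then $\G\x=\G\one_W$. Since $\one$ is an eigenvector of $\G$ with a nonzero eigenvalue, we get $\one^T\x=\kappa$. By \eqref{eq:G} and \eqref{eq:GW}, it follows that
\begin{align}\label{eq:Kx}
\K\x=s(\one-\x).
\end{align}
Let $a$ be the sum of the absolute values of the negative entries of $\x$. The positive entries add up to $\kappa+a$, so each entry of $\K\x$ lies in $[-a,\kappa+a]$. Using \eqref{eq:Kx} and $\kappa<2s$, we obtain $|x_i|\leq1+a/s$ for all $i$. Consequently,
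\[
\kappa+2a=\|\x\|_1\leq\kappa\,(1+a/s),
\]
which forces $a=0$ because $\kappa<2s$. The entries of $\x$ thus lie in $[0,1]$ and add up to $\kappa$, and at most $\kappa$ of them are nonzero. Hence $\x=\one_\Sc$ for a set $\Sc$ of $\kappa$ points. By \eqref{eq:Kx}, these points are pairwise orthogonal. They span a subspace on which the form vanishes. Such a subspace has dimension at most $r$, hence at most $\kappa$ points. Therefore $\Sc$ is a Lagrangian.
\end{IEEEproof}

\subsection{Reduction from satisfiability}

The two following lemmas are proved in Appendix \ref{app:nec}.

\begin{lemma}\label{lem:sat}
Fix a prime $q$. Given a 3-CNF formula with $\nu$ clauses, one can construct in time $2^{O(\sqrt\nu)}$ an integer $r=O(\sqrt\nu)$ and a set $\Pc$ of points of $\F_q^r\times\F_q^r$ such that the Lagrangians included in $\Pc$ are in one-to-one correspondence with the satisfying assignments of the formula.
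\end{lemma}

\begin{lemma}\label{lem:rational}
Given a rational positive semidefinite matrix $\G$, one can compute in polynomial time a rational matrix $\A$ such that $\A^T\A=\G$.
\end{lemma}

\medskip
\begin{IEEEproof}\emph{(Theorem \ref{th:hard})}
Fix a prime $q\geq5/\eps$. By \eqref{eq:close}, we have $2\kappa\mu\leq1+\eps$ for all $r\geq2$. Let $\A$ be obtained from \eqref{eq:G} by Lemma \ref{lem:rational}, and let $\y$ be as in Proposition \ref{prop:dico}. The atoms have unit norm and their coherence is $\mu$.

The graph $\{(\u,\X\u)\}$ of any symmetric matrix $\X\in\F_q^{r\times r}$ is a Lagrangian. Since $N\leq q^{2r}$, there are at least $q^{r(r+1)/2}\geq N^{(\log_qN)/8}$ Lagrangians. With Proposition \ref{prop:dico}, this proves (i).

Given a formula with $\nu$ clauses, construct $\Pc$ as in Lemma \ref{lem:sat} and consider the instance $(\A_\Pc,\y,\kappa)$. The signal $\y$ can be computed from any fixed Lagrangian, whether or not it is included in $\Pc$. The instance is built in time $2^{O(\sqrt\nu)}$, and its length satisfies $\log_2\Lambda\leq C\sqrt\nu$, where $C$ depends only on $\eps$. By Proposition \ref{prop:dico}, the $\kappa$-sparse representations of $\y$ in $\A_\Pc$ are the indicator vectors of the Lagrangians included in $\Pc$. They are thus in one-to-one correspondence with the satisfying assignments. An algorithm running in time $O(\Lambda^{\gamma\log_2\Lambda})$ would decide satisfiability in time $2^{\gamma C^2\nu+O(\sqrt\nu)}$. This contradicts ETH when $\gamma C^2<\delta$, and (ii) follows.

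If the formula has exactly one satisfying assignment, the representation is unique and binary. The Gram matrix of its support is $(1+\mu)\I-\mu\J$, of size $\kappa$. Its eigenvalues are $1+\mu\leq2$ and $1-(\kappa-1)\mu\geq(1-\eps)/2$. A recovery algorithm can be stopped when its time bound is reached, and its output can be verified. It would therefore decide the satisfiability of formulas having at most one satisfying assignment, and (iii) follows in the same way.

Finally, to include side information, append $g+b$ new coordinates and the corresponding canonical vectors as new atoms. Let $\Qc$ be the set of these atoms, and add $g$ of them to $\y$. The coherence is unchanged, and \eqref{eq:P0Q} is equivalent to the previous instance of \eqref{eq:P0}. The size of the instance increases at most polynomially, so it suffices to decrease $\gamma$.
\end{IEEEproof}

\section{Conclusions}

We showed that, as long as $(k+b)\mu$ is bounded, the complexity of exact sparse recovery undergoes a transition at $2(k-g)\mu=1$. Below this value, the supports of all the sparse representations can be listed in polynomial time. Above it, their number can be $n^{\Theta(\log n)}$, and under ETH this is also the time needed to find a single one. Without side information, greedy algorithms and Basis Pursuit thus already attain the best coherence condition available to polynomial-time algorithms. With side information they do not, since neither the wrong atoms nor the known good atoms need to enter the threshold.

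We have not optimized the dependence of the exponents on $c$ and $\eps$, and the window $2(k-g)\mu=1\pm o(1)$ is not fully described by our results. It would also be interesting to know whether the threshold of Theorem \ref{th:poly} can be attained in time $F(c,\eps)\,\poly(\Lambda)$ for some function $F$.

\appendices

\section{Proof of the results of section \ref{sec:algo}}\label{app:algo}

\begin{IEEEproof}\emph{(Lemma \ref{lem:spanner})}
Consider the linear forms $\w\mapsto w_i$ on $\Wc$, for $i\in\Sc$. They span a space of dimension $d'\leq d$. If $d'=0$, take $\Zc=\emptyset$. Otherwise, fix a basis of this space and choose, by exhaustive search, $d'$ of the forms whose determinant in this basis is largest in absolute value. By Cramer's rule, each of the other forms is a combination of the chosen ones with coefficients in $[-1,1]$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}\emph{(Lemma \ref{lem:lowrank})}
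Start from $\Rb=\E_{\Uc\Uc}$, which satisfies $\|\Rb\|_F^2\leq(|\Uc|\mu)^2\leq4c^2$. As long as $\|\Rb\|>1/2$, which can be tested exactly, compute an integer vector $\v\neq\mathbf 0$ with entries of $O(\log n)$ bits such that $\|\Rb\v\|\geq\|\v\|/4$. Such a vector is obtained by applying the power method to $\Rb^T\Rb$ from each canonical vector, and then scaling and rounding the best outcome. Replace $\Rb$ by $\Rb(\I-\v\v^T/\|\v\|^2)$. This is a modification of rank one, which decreases $\|\Rb\|_F^2$ by at least $1/16$. The process stops after at most $64c^2$ iterations, and $\Lb_\Uc\triangleq\E_{\Uc\Uc}-\Rb$ has the required properties.
\end{IEEEproof}

\section{Proof of the results of section \ref{sec:suff}}\label{app:suff}

\begin{IEEEproof}\emph{(Lemma \ref{lem:probe})}
If $\Rc=\emptyset$, the zero probe is admissible. Otherwise, draw $j\in\Rc$ with probability $|x_j|/\|\x_\Rc\|_1$, and consider the random vector $\|\x_\Rc\|_1\,\mathrm{sign}(x_j)\,\E_j$. Its expectation is $\E\,\x|_\Rc$. By \eqref{eq:tau} and \eqref{eq:c}, its entries are bounded in absolute value by $3\kappa\mu\tau\leq3c\tau$. The average of $\ell$ independent copies is equal to $\sigma$ times a signed sum of $\ell$ columns of $\E$, with $\sigma=\|\x_\Rc\|_1/\ell$.

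For the local probe, let $\h$ be the restriction of this sum to $\Dc$. Since $|\Dc|\leq c/\mu$, the expectation of $\|\f_\Dc\|^2$ is at most
\[
\frac c\mu\cdot\frac{9c^2\tau^2}\ell\leq\frac{\eps^2\tau^2}{48^2\,c\,\mu}.
\]
So the first inequality in \eqref{eq:adm} holds for some outcome. For $i\notin\Dc$, we have $|f_i|\leq\sum_{j\in\Rc}|E_{ij}|\,p_j\tau$, and the second inequality follows from \eqref{eq:weighted}.

For the global probe, let $\h$ be the whole sum. By Hoeffding's inequality, each event $|f_i|>\tau/(96c)$ has probability at most
\[
2\exp\bigl(-\ell/(18\cdot96^2c^4)\bigr)\leq\frac1{2n}.
\]
Hence $\|\f\|_\infty\leq\tau/(96c)$ for some outcome. This implies $\|\f_\Dc\|\leq\tau/(96\sqrt{c\mu})$ and $|f_i|\leq\tau/4$ for all $i$, which gives \eqref{eq:adm} with $\eps=1/2$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}\emph{(Lemma \ref{lem:approx})}
Let $\sigma$ and $\f$ be as in Definition \ref{def:adm}, and write $M=M(\Uc)$. Since $\supp(\x)\subset\Uc\cup\Hc\cup\Rc$, the vector $\u\triangleq\A^T\y-\sigma\h$ can be written
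\begin{align}\label{eq:u}
\u=\x+\E_\Uc\x_\Uc+\e,\qquad\e\triangleq\f+\e',
\end{align}
where
\[
\e'\triangleq\E\,\x|_{\Hc\backslash\Uc}-\E\,\x|_{\Rc\cap\Uc}+\A^T(\y-\A\x).
\]
We have $|\Hc|\leq t$, $|\Rc\cap\Uc|\leq td$ and $t\mu\leq\omega$. Therefore
\begin{align}\label{eq:eprime}
\|\e'\|_\infty\leq\omega M+3\omega d\tau+\zeta .
\end{align}
Restricting \eqref{eq:u} to $\Uc$ gives
\[
\u_\Uc=(\I+\E_{\Uc\Uc}-\Lb_\Uc)\x_\Uc+\Lb_\Uc\x_\Uc+\e_\Uc .
\]
We multiply this identity by $\Phib_\Uc$ and subtract the result from \eqref{eq:u}. We find that
\begin{align}\label{eq:w}
\w\triangleq T_\Uc(\u)+\Phib_\Uc\Lb_\Uc\x_\Uc=\x+\e-\Phib_\Uc\e_\Uc .
\end{align}
By linearity of $T_\Uc$, the vector $\w$ belongs to $\Wc(\Uc,\h)$.

By Lemma \ref{lem:lowrank}, the inverse of $\I+\E_{\Uc\Uc}-\Lb_\Uc$ has norm at most $2$. So each row of $\Phib_\Uc$ has norm at most $2\mu\sqrt{|\Uc|}$. Moreover, \eqref{eq:adm} and \eqref{eq:sizeU} yield
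\[
\|\e_\Uc\|\leq\frac{\eps\tau}{48\sqrt{c\mu}}+\frac{3\tau}2\sqrt{td}+\sqrt{|\Uc|}\,\|\e'\|_\infty .
\]
Using $|\Uc|\mu\leq2c$ and $1+4c\leq5c$, we deduce from \eqref{eq:w} that, for $i\notin\Dc$,
\[
|w_i-x_i|\leq\frac{1-\eps}2\,p_i\tau+\frac{2\sqrt2}{48}\,\eps\tau+3\sqrt{2cd\omega}\;\tau+5c\,\|\e'\|_\infty .
\]
The first term is at most $(p_i/2-\eps/2)\tau$, because $p_i\geq1$. By \eqref{eq:param}, the second and third terms are each at most $\eps\tau/16$. By \eqref{eq:eprime}, \eqref{eq:param} and \eqref{eq:tau}, the last term is at most
\[
\frac{\eps M}{1000d}+\frac{3\eps\tau}{1000}+\frac{\eps\tau}{16}.
\]
Since $3/16+3/1000<1/5$, we obtain \eqref{eq:approx}.
\end{IEEEproof}

\section{Proof of the results of section \ref{sec:nec}}\label{app:nec}

\begin{IEEEproof}\emph{(Lemma \ref{lem:sat})}
We first replace the occurrences of each variable by distinct copies, linked by a cycle of implications. This preserves the number of satisfying assignments. The new formula has at most $3\nu$ variables. Each clause involves at most three variables, and each variable occurs in at least one and at most three clauses. Let $\rho\triangleq\lceil\sqrt{3\nu}\rceil$.

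We distribute the variables greedily into $\rho+7$ \emph{groups} of size at most $\rho$, so that no clause involves two variables of the same group. This is possible because, when a variable is placed, at most $\rho$ groups are full and at most six other variables share a clause with it. Say that two clauses are in conflict if they involve variables from a common group. Each clause is in conflict with at most $9\rho$ others. We can thus give the clauses $9\rho+1$ \emph{colors}, so that conflicting clauses have different colors. Let $r\triangleq10\rho+8$, and label the groups and the colors by distinct elements of $\{1,\ldots,r\}$.

For a group $i$ and a color $j$, there is at most one pair formed by a variable of group $i$ and a clause of color $j$ in which it occurs. If such a pair exists, we attach it to the positions $(i,j)$ and $(j,i)$ of an $r\times r$ matrix. For each $i\in\{1,\ldots,r\}$, let $\Cc_i\subset\F_q^r$ be the set of the possible $i$th columns satisfying the following requirements:
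\begin{itemize}
\item the entries belong to $\{0,1\}$, and vanish at the positions to which no pair is attached;
\item if $i$ is a group, the entries attached to the same variable are equal;
\item if $i$ is a color, the entries, read as the truth values of the attached variables, satisfy all the clauses of color $i$.
\end{itemize}
By construction, the symmetric matrices $\X$ whose $i$th column belongs to $\Cc_i$ for every $i$ are in one-to-one correspondence with the satisfying assignments.

Let $\e_1,\ldots,\e_r$ be the canonical basis of $\F_q^r$. We define $\Pc$ by removing from the set of all points those spanned by $(\mathbf 0,\v)$ with $\v\neq\mathbf 0$, and those spanned by $(\e_i,\v)$ with $\v\notin\Cc_i$. An $r$-dimensional subspace avoids the points of the first type if and only if it is the graph of a matrix $\X$. This graph is a Lagrangian if and only if $\X$ is symmetric. It avoids the points of the second type if and only if $\X\e_i\in\Cc_i$ for all $i$. The whole construction takes time $q^{O(r)}=2^{O(\sqrt\nu)}$.
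\end{IEEEproof}

\medskip
\begin{IEEEproof}\emph{(Lemma \ref{lem:rational})}
Symmetric Gaussian elimination gives, in polynomial time, a decomposition $\G=\sum_j\lambda_j\v_j\v_j^T$ with rational vectors $\v_j$ and rational numbers $\lambda_j>0$. Write $\lambda_j=a_j/b_j^2$ with positive integers $a_j,b_j$, and expand $a_j$ in base two. Each power of two is a square or a sum of two equal squares. Hence $\lambda_j=\sum_u\beta_{ju}^2$ for polynomially many rational numbers $\beta_{ju}$. The matrix $\A$ whose rows are the vectors $\beta_{ju}\v_j^T$ satisfies $\A^T\A=\G$.
\end{IEEEproof}

\end{document}
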